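\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{center}
{\large\bf The linear transformations that preserve $q$-log-convexity\\ and the $q$-Stieltjes moment property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Liu and Wang recently proved that the Eulerian transformation preserves strong $q$-log-convexity, adding to a long list of sufficient conditions for this property. We give a necessary and sufficient condition, valid for every triangular array, and we do the same for $q$-log-convexity. For Hankel minors of higher order we prove a rigidity theorem: an array with unit diagonal preserves the $q$-Stieltjes moment property if and only if its entries are $\binom nk b^{n-k}$ for some $b\ge0$. Minors of order three already force this conclusion. For an arbitrary positive diagonal, the only further possibilities are a bordered Riordan array and a diagonal growing at least like $\varphi^{\binom n2}$, where $\varphi$ is the golden ratio. As an application, the theorem of Gao, Liu and Wang extends neither to $q$-log-convexity nor to any order greater than two.

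\medskip
\noindent\emph{AMS Classification 2020:} 05A20; 15B48; 15A86; 44A60

\section{Introduction}

This paper determines which linear transformations preserve $q$-log-convexity and which preserve strong $q$-log-convexity. Among those with unit diagonal, it also determines which preserve the $q$-Stieltjes moment property. The first two answers are explicit systems of inequalities. The third is that only the binomial transformations do.

We begin with the definitions. For real polynomials, $f\ge_q g$ means that $f-g$ has nonnegative coefficients. Given a sequence $X=(X_n)_{n\ge0}$ in $\mathbb R_{\ge0}[q]$, put
\[
\mathcal T_{n,m}(X)=X_nX_{n+m+1}-X_{n+1}X_{n+m},
\qquad
\mathcal H(X)=[X_{i+j}]_{i,j\ge0}.
\]
The sequence is \emph{$q$-log-convex} \cite{LW} if $\mathcal T_{n,1}(X)\ge_q0$ for all $n\ge0$, and \emph{strongly $q$-log-convex} \cite{CWY} if $\mathcal T_{n,m}(X)\ge_q0$ for all $n,m\ge0$. It is \emph{Hankel $q$-$\mathrm{TP}_r$} if all minors of $\mathcal H(X)$ of order at most $r$ have nonnegative coefficients. If this holds for every $r$, it is a \emph{$q$-Stieltjes moment} ($q$-SM) sequence \cite{WZ}. Each Hankel minor of order two is a telescoping sum of polynomials $\mathcal T_{n,m}(X)$, so strong $q$-log-convexity is the case $r=2$.

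By a \emph{triangle} we mean an array $T=\{T_{n,k}\}_{n,k\ge0}$ of nonnegative reals with $T_{n,k}=0$ for $k>n$. Its transformation and its row polynomials are
\[
Z_n=\sum_{k=0}^nT_{n,k}X_k,
\qquad
P_n(t)=\sum_{k=0}^nT_{n,k}t^k .
\]
We say that $T$ \emph{preserves} a property if $Z$ has it whenever $X$ does.

For sequences of numbers, the subject goes back to Davenport and P\'olya \cite{DP} and was developed by Liu and Wang \cite{LW}. Wang and Zhu \cite{WZ} showed that $T$ preserves numerical Stieltjes moment sequences as soon as $(P_n(t))_{n\ge0}$ is such a sequence for each $t\ge0$. For sequences of polynomials, sufficient conditions for preserving strong $q$-log-convexity were found by Zhu and Sun \cite{ZS}, Liu and Li \cite{LL} and Zhu \cite{Zhu18}, and Zeng \cite{Zeng} treated the Hoggatt triangles. Liu and Wang's conjecture that the Eulerian transformation preserves log-convexity was proved by Gao, Liu and Wang \cite{GLW} and, independently, by Liu and Pei \cite{LP}. The former authors also showed that this transformation preserves strong $q$-log-convexity. These results lead to the following problem.

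\begin{prob}\label{prob}
Which triangles preserve $q$-log-convexity, which preserve strong $q$-log-convexity, and which preserve the $q$-SM property?
\end{prob}

To our knowledge, no characterization was known for any of the three properties. To state the first two, regard the $X_k$ as indeterminates and define real numbers $c_{n,m}(i,j)$ by
\begin{equation}\label{eq:c}
\mathcal T_{n,m}(Z)=\sum_{0\le i\le j}c_{n,m}(i,j)X_iX_j .
\end{equation}

\begin{thm}\label{thm:strong}
For a triangle $T$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ preserves strong $q$-log-convexity.
\item[(ii)] $T$ maps every $q$-SM sequence to a strongly $q$-log-convex sequence.
\item[(iii)] For all $n,m\ge0$ and $0\le 2l\le s$, we have $\sum_{i=0}^{l}c_{n,m}(i,s-i)\ge0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:weak}
A triangle $T$ preserves $q$-log-convexity if and only if, for every $n\ge0$, the numbers $c(i,j)=c_{n,1}(i,j)$ satisfy
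\[
c(0,0)\ge0,\qquad c(i,j)\ge0\quad(i<j),\qquad c(i-1,i+1)+c(i,i)\ge0\quad(i\ge1).
\]
\end{thm}

The sufficiency of (iii) is a summation by parts. It underlies the criteria of Liu and Wang \cite[Section~4.2]{LW} and of Zhu and Sun \cite{ZS}, and it parallels the LC-positivity of Wang and Yeh \cite{WY} for log-concave sequences. The new point is necessity. In the log-concave setting each partial sum is detected by a truncated geometric sequence, but truncation destroys log-convexity, so a different construction is needed.

We next consider minors of higher order. Write
\[
H_n(X)=\det[X_{n+i+j}]_{0\le i,j\le2},
\]
and say that $T$ has \emph{property} (H) if $H_n(Z)\ge_q0$ for all $n\ge0$ whenever $X$ is $q$-SM. A triangle has this property if it preserves $q$-SM sequences, or if it preserves Hankel $q$-$\mathrm{TP}_r$ sequences for one value $r\ge3$. Let $\varphi=(1+\sqrt5)/2$.

\begin{thm}\label{thm:rigid}
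Let $T$ be a triangle with positive diagonal and property \textup{(H)}. Then $T_{0,0}T_{2,2}\ge T_{1,1}^2$. If equality holds, then
\begin{equation}\label{eq:binom}
T_{n,k}=c\binom nk a^kb^{n-k}\qquad\text{for some } a,c>0 \text{ and } b\ge0 .
\end{equation}
If the inequality is strict, then one of the following holds.
\begin{enumerate}
\item[(a)] The sequence $(T_{n,n})_{n\ge1}$ is geometric, and there are reals $a_0,a_1,\dots$ such that $T_{n+1,k+1}=\sum_{i\ge0}a_iT_{n,k+i}$ for all $n,k\ge1$.
\item[(b)] There is $c>0$ such that $T_{n,n}\ge c^n\varphi^{\binom n2}$ for all $n\ge1$.
\end{enumerate}
\end{thm}

The recurrence in (a) says that deleting row $0$ and column $0$ leaves a Riordan array; see Rogers \cite{Rogers}. The constant $\varphi$ in (b) is optimal, by Remark~\ref{rem:sharp}. The following consequence covers every triangle with unit diagonal.

\begin{cor}\label{cor:main}
Let $T$ have positive diagonal, with $T_{0,0}T_{2,2}\le T_{1,1}^2$, and let $r\ge3$. The following are equivalent.
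\begin{enumerate}
\item[(i)] $T$ preserves $q$-SM sequences.
\item[(ii)] $T$ preserves Hankel $q$-$\mathrm{TP}_r$ sequences.
\item[(iii)] $T$ has the form \eqref{eq:binom}.
\end{enumerate}
\end{cor}

Both alternatives (a) and (b) contain preservers of the $q$-SM property, and we do not classify the preservers within them. Our last theorem shows that under (b) the rows can have any positive shape.

\begin{thm}\label{thm:four}
If $(X_n)_{n\ge0}$ is strongly $q$-log-convex, then $(4^{\binom n2}X_n)_{n\ge0}$ is $q$-SM. Moreover, every triangle with $T_{n,k}>0$ for $0\le k\le n$ preserves the $q$-SM property after its rows are multiplied by suitable positive constants.
\end{thm}

For sequences of numbers, the first assertion and the optimality of the constant $4$ are due to Katkova and Vishnyakova \cite{KV}.

Section~\ref{sec:two} proves Theorems~\ref{thm:strong} and~\ref{thm:weak}. Section~\ref{sec:three} proves Theorem~\ref{thm:rigid}, Corollary~\ref{cor:main} and Theorem~\ref{thm:four}. Section~\ref{sec:app} applies these results to the Eulerian transformation, its colored and Stirling analogues, and other classical triangles.

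\section{$q$-Log-convexity preservation}\label{sec:two}

In this section we construct sequences for which one coefficient of $X_iX_j$ is prescribed, while a large background term keeps all other coefficients of the Hankel minors nonnegative.

Here and in Section~\ref{sec:three}, test sequences may involve several variables $v_0,\dots,v_d$, with positivity understood coefficientwise. This causes no loss. The substitution $v_i=q^{N^i}$ preserves nonnegativity of coefficients, and a negative coefficient of a given polynomial survives it when $N$ is large.

Let
\[
S=\{0,1,3,4\}\cup\{10,11,\dots,15\},\qquad B(q)=\sum_{e\in S}q^e,
\]
and let $rS$ be the set of sums of $r$ elements of $S$, repetitions allowed. Then
\begin{equation}\label{eq:S}
2S=\{0,\dots,30\}\setminus\{9\},\qquad rS=\{0,\dots,15r\}\quad(r\ge3).
\end{equation}

\begin{lem}\label{lem:real}
Let $(\xi_k)_{k\ge0}$ and $(\eta_k)_{k\ge0}$ be nonnegative real sequences, and put $\Psi(i,j)=\xi_i\eta_j+\xi_j\eta_i$. There are positive reals $p_k$ such that the polynomials
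\[
X_k=p_kB(q)+\xi_kq^2+\eta_kq^7
\]
have the following properties.
\begin{enumerate}
\item[(i)] $[q^9]X_iX_j=\Psi(i,j)$ for all $i,j$.
\item[(ii)] In every minor of order two of $\mathcal H(X)$, all coefficients other than that of $q^9$ are nonnegative.
\item[(iii)] If $\Psi(i,j+1)\ge\Psi(i+1,j)$ for all $i<j$, then $X$ is $q$-SM.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds for any choice of the $p_k$, because $9\notin2S$ and $2,7\notin S$.

Call a minor of $\mathcal H(X)$ \emph{relevant} if it has order at most two, or if the hypothesis of (iii) holds. We choose $p_0,p_1,\dots$ in turn so that every relevant minor of order $r$ has positive coefficients at all exponents in $rS$. A minor of order $r$ has degree at most $15r$. By \eqref{eq:S}, such a minor then has only nonnegative coefficients, except possibly that of $q^9$ when $r=2$. Under the hypothesis of (iii), this coefficient is nonnegative too, by (i). So the choice will prove (ii) and (iii).

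Suppose that $p_0,\dots,p_{N-1}$ have been chosen. Only finitely many minors have $X_N$ as their lower right entry, and all their other entries have smaller indices. A relevant one, of order $r$, therefore equals
\[
p_NB(q)M'+M'',
\]
where $M'$ is the cofactor of that entry and neither $M'$ nor $M''$ depends on $p_N$. By induction, $M'$ has nonnegative coefficients, which are positive on $(r-1)S$; for $r=1$ we read $M'=1$ and $0S=\{0\}$. Hence $B(q)M'$ has positive coefficients on $rS$, and every sufficiently large $p_N$ will do.
\end{proof}

Replacing $X_k$ by $u^kX_k$, with $u$ a new variable, multiplies each Hankel minor by a power of $u$. If $Z$ is the transform of $(u^kX_k)_{k\ge0}$, then \eqref{eq:c} gives
\begin{equation}\label{eq:extract}
[u^sq^9]\,\mathcal T_{n,m}(Z)=\sum_{0\le i\le s/2}c_{n,m}(i,s-i)\,\Psi(i,s-i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
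Clearly (i) implies (ii). Fix $n,m,s$, and put $h=\lfloor s/2\rfloor$ and $\sigma_l=\sum_{i=0}^lc_{n,m}(i,s-i)$.

Assume (ii). The $q$-SM sequence $X_k=q^k$ gives $\sigma_h=[q^s]\mathcal T_{n,m}(Z)\ge0$. For $l<h$, take $(\xi_k,\eta_k)=(1,0)$ when $k\le l$ and $(\xi_k,\eta_k)=(0,1)$ when $k>l$. Then $\Psi(i,j)=1$ if $\min(i,j)\le l<\max(i,j)$, and $\Psi(i,j)=0$ otherwise. Moving $i$ and $j$ apart cannot decrease this value, so Lemma~\ref{lem:real} provides a $q$-SM sequence. The right side of \eqref{eq:extract} equals $\sigma_l$, and (iii) follows.

Assume (iii). The terms of \eqref{eq:c} with $i+j=s$ add up to
\begin{equation}\label{eq:abel}
\sigma_hX_hX_{s-h}+\sum_{l=0}^{h-1}\sigma_l\,\mathcal T_{l,\,s-2l-1}(X).
\end{equation}
This has nonnegative coefficients when $X$ is strongly $q$-log-convex. Summing over $s$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The conditions are sufficient, because for $i\ge1$ the two terms $c(i-1,i+1)X_{i-1}X_{i+1}$ and $c(i,i)X_i^2$ add up to
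\[
c(i-1,i+1)\,\mathcal T_{i-1,1}(X)+\bigl(c(i-1,i+1)+c(i,i)\bigr)X_i^2 .
\]

For necessity, the sequence in Lemma~\ref{lem:real} is $q$-log-convex provided that $\Psi(k-1,k+1)\ge\Psi(k,k)$ for all $k\ge1$. Let $e_i$ be the sequence with $1$ in position $i$ and $0$ elsewhere.

First take $\xi=e_i$ and $\eta=e_j$, where $i<j$ or $i=j=0$. Then $\Psi(k,k)=0$ for $k\ge1$, and \eqref{eq:extract} with $s=i+j$ gives $c(i,j)\ge0$.

Next take $\xi=2e_{i-1}+e_i$ and $\eta=e_i+e_{i+1}$. Then $\Psi(i-1,i+1)=\Psi(i,i)=2$, and $\Psi(k,k)=0$ for $k\ne i$. Now \eqref{eq:extract} with $s=2i$ gives $c(i-1,i+1)+c(i,i)\ge0$.
\end{proof}

\begin{rem}
The proof in \cite[Section~3]{GLW} writes $\mathcal T_{n,m}(Z)$ as a nonnegative combination of the products $X_iX_j$ and the differences $\mathcal T_{i,j}(X)$. By \eqref{eq:abel}, every preserver of strong $q$-log-convexity admits such an identity. Hence every such preserver has the same property over any partially ordered commutative real algebra, for instance over symmetric functions ordered by Schur positivity.
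\end{rem}

\section{$q$-Stieltjes moment preservation}\label{sec:three}

The proof of Theorem~\ref{thm:rigid} uses only two test sequences, both with Hankel matrices of rank two. The first controls the main diagonal of $T$ and then, one at a time, the subdiagonals. At each step it leaves one second difference undetermined. The second test sequence forces that difference to vanish.

Throughout this section, $T$ has positive diagonal. Fix $n\ge0$, and let $C_{ij}(x)$ be the cofactors of the matrix $[P_{n+i+j}(x)]_{0\le i,j\le2}$. For a polynomial $f$, put
\[
\partial f=\frac{f(y)-f(x)-(y-x)f'(x)}{(y-x)^2},
\qquad\text{so that}\qquad
\partial t^k=\sum_{e=0}^{k-2}(k-1-e)\,x^{k-2-e}y^e .
\]
Define $F_n(x)=\det[P_{n+i+j}(x)]_{0\le i,j\le2}$ and
\begin{align*}
G_n(x,y)&=\sum_{i,j}C_{ij}(x)P_{n+i+j}(y),
\qquad
Q_n(x,y)=\sum_{i,j}C_{ij}(x)\,\partial P_{n+i+j},\\
W_n(u)&=G_n(2u,u)-G_n(u,2u)+3F_n(2u)-3F_n(u).
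\end{align*}
At $y=x$, the polynomial $G_n$ equals $3F_n(x)$ and its $y$-derivative equals $F_n'(x)$. Therefore
\begin{equation}\label{eq:QG}
(y-x)^2Q_n(x,y)=G_n(x,y)-3F_n(x)-(y-x)F_n'(x).
\end{equation}

\begin{lem}\label{lem:tests}
If $T$ has property \textup{(H)}, then $Q_n(x,y)$ and $W_n(u)$ have nonnegative coefficients for every $n\ge0$.
\end{lem}

\begin{proof}
Let
\[
J=\begin{pmatrix}x&1\\ xw&w+y\end{pmatrix},\qquad U_k=(J^k)_{00},
\]
with rows and columns indexed by $0,1$. This is the simplest case of the tridiagonal construction in \cite[Section~3]{WZ}. The matrix $\mathcal H(U)$ has rank two, so its minors of order at least three vanish. Since $\det J=xy$, the Cayley--Hamilton recurrence for $U$ gives
\[
\mathcal T_{k,m}(U)=(xy)^k(U_{m+1}-xU_m)=(xy)^k\,xw\,(J^m)_{01}.
\]
So all Hankel minors of $U$ have nonnegative coefficients. Collecting the terms of $(J^k)_{00}$ that use the entry $xw$ at most once, we find
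\[
U_k=x^k+wx\,\partial t^k+O(w^2).
\]
The transform of $U$ is thus $Z_k=P_k(x)+wx\,\partial P_k+O(w^2)$, and the coefficient of $w$ in $H_n(Z)$ is $xQ_n(x,y)$. This proves the first assertion.

Next let $w_1=1+q+q^2$, $w_2=1-q+q^2$ and
\[
V_k=w_1(2u)^k+w_2u^k .
\]
Although $w_2$ has a negative coefficient, no $V_k$ does. Again $\mathcal H(V)$ has rank two, and
\[
\mathcal T_{k,m}(V)=2^k(2^m-1)\,u^{2k+m+1}\,w_1w_2,
\qquad w_1w_2=1+q^2+q^4 .
\]
So all Hankel minors of $V$ have nonnegative coefficients. Its transform is $Z_k=w_1P_k(2u)+w_2P_k(u)$, and
\[
H_n(Z)=w_1^3F_n(2u)+w_1^2w_2G_n(2u,u)+w_1w_2^2G_n(u,2u)+w_2^3F_n(u).
\]
The coefficient of $q$ in this polynomial is $W_n(u)$.
\end{proof}

We first apply this to the diagonal. Put $d_n=T_{n,n}$, and $\rho_k=d_{k-1}d_{k+1}/d_k^2$ for $k\ge1$.

\begin{lem}\label{lem:diag}
Suppose that $T$ has property \textup{(H)}. Then $\rho_k\ge1$ for all $k\ge1$. If $\rho_k=1$ for some $k\ge1$, then $\rho_k=1$ for all $k\ge2$. Otherwise there is $c>0$ with $d_n\ge c^n\varphi^{\binom n2}$ for all $n\ge1$.
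\end{lem}

\begin{proof}
The cofactor $C_{ij}(x)$ has degree at most $2n+6-i-j$, and its coefficient in that degree is the corresponding cofactor of $[d_{n+i+j}]$. It follows that the coefficients of $x^{2n+2}y^{n+2}$ and $x^{2n+3}y^{n+1}$ in $Q_n$ are $g$ and $2(g-g')$, where
\[
g=d_{n+4}(d_nd_{n+2}-d_{n+1}^2),\qquad
g'=d_{n+3}(d_nd_{n+3}-d_{n+1}d_{n+2}).
\]
By Lemma~\ref{lem:tests}, $g\ge0$ and $g\ge g'$. The first inequality says that $\rho_{n+1}\ge1$. After division by $d_nd_{n+2}d_{n+4}$, the second reads
\[
1-\frac1{\rho_{n+1}}\ge\frac1{\rho_{n+3}}\Bigl(1-\frac1{\rho_{n+1}\rho_{n+2}}\Bigr).
\]
Equivalently,
\begin{equation}\label{eq:rho}
(\rho_{k-1}-1)(\rho_{k+1}-1)\ge1-\frac1{\rho_k}\qquad(k\ge2).
\end{equation}
Thus, for $k\ge2$, we have $\rho_k=1$ whenever $\rho_{k-1}=1$ or $\rho_{k+1}=1$. This proves the second assertion.

Now suppose that all $\rho_k>1$, and put $\lambda_k=\log\rho_k>0$ and $\mu_k=\log(\rho_k-1)$. Then \eqref{eq:rho} becomes $\mu_{k-1}+\mu_{k+1}-\mu_k+\lambda_k\ge0$. Multiply this by $N-1-k$ and sum over $2\le k\le N-2$. As $N\to\infty$, we obtain
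\begin{equation}\label{eq:sum}
\mu_{N-1}+\sum_{k=3}^{N-2}(N-1-k)(\mu_k+\lambda_k)\ge-O(N).
\end{equation}
The function $\lambda\mapsto\lambda+\log(e^\lambda-1)$ is concave. It vanishes at $\log\varphi$, and its slope $\kappa$ there exceeds $1$. Hence $\mu_k+\lambda_k\le\kappa(\lambda_k-\log\varphi)$. We also have $\mu_{N-1}\le\kappa\lambda_{N-1}$. Substituting these bounds in \eqref{eq:sum} yields
\[
\sum_{k=1}^{N-1}(N-k)\lambda_k\ge\binom N2\log\varphi-O(N).
\]
The left side equals $\log(d_N/d_0)-N\log(d_1/d_0)$, which proves the last assertion.
\end{proof}

The next lemma handles the subdiagonals. We work with formal Laurent series in $t^{-1}$, and $O(t^e)$ denotes a series with no exponent greater than $e$.

\begin{lem}\label{lem:step}
Suppose that $T$ has property \textup{(H)}. Let $h\ge1$ and $N\ge0$. Assume that there are series $R=1+O(t^{-1})$ and $\Phi=t+O(1)$, and reals $\varepsilon_n$, such that
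\[
P_n=R\,\Phi^n\bigl(1+\varepsilon_nt^{-h}+O(t^{-h-1})\bigr)\qquad(n\ge N).
\]
Then $\varepsilon_n$ is an affine function of $n$ for $n\ge N+1$. If $h>N$, it is an affine function of $n$ for $n\ge N$.
\end{lem}

\begin{proof}
Put $\delta_n=\varepsilon_{n+2}-2\varepsilon_{n+1}+\varepsilon_n$, and fix $n\ge N$. In the matrix $[P_{n+i+j}(x)]$, divide row $i$ by $R(x)\Phi(x)^{n+i}$ and column $j$ by $\Phi(x)^j$. The entries become $1+\varepsilon_{n+i+j}x^{-h}+O(x^{-h-1})$. The all-ones matrix has rank one, so the new determinant is $O(x^{-2h})$. The new matrix of cofactors is $x^{-h}K+O(x^{-h-1})$, where
\[
K=\begin{pmatrix}
\delta_{n+2}&-\delta_{n+1}-\delta_{n+2}&\delta_{n+1}\\
-\delta_{n+1}-\delta_{n+2}&\delta_n+2\delta_{n+1}+\delta_{n+2}&-\delta_n-\delta_{n+1}\\
\delta_{n+1}&-\delta_n-\delta_{n+1}&\delta_n
\end{pmatrix}.
\]
Restoring the factors gives
\[
\deg F_n\le3n+6-2h,\qquad
C_{ij}(x)=x^{2n+6-i-j-h}\bigl(K_{ij}+O(x^{-1})\bigr).
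\]
Each $P_{n+i+j}$ is monic of degree $n+i+j$, and
\[
\sum_{i,j}K_{ij}z^{i+j}=(1-z)^2(\delta_{n+2}-2\delta_{n+1}z+\delta_nz^2).
\]
Hence the homogeneous component of $G_n$ of degree $3n+6-h$ is
\begin{equation}\label{eq:top}
(x-y)^2\,x^{2n+2-h}y^n\bigl(\delta_{n+2}x^2-2\delta_{n+1}xy+\delta_ny^2\bigr).
\end{equation}
The terms involving $F_n$ in \eqref{eq:QG} have smaller degree. So \eqref{eq:top}, divided by $(x-y)^2$, is a homogeneous component of $Q_n$. Lemma~\ref{lem:tests} now gives $\delta_n\ge0$ and $\delta_{n+1}\le0$. As this holds for all $n\ge N$, we conclude that $\delta_N\ge0$ and that $\delta_n=0$ for $n\ge N+1$. This is the first assertion.

For $n=N$, the expression \eqref{eq:top} now reduces to $\delta_N(x-y)^2x^{2N+2-h}y^{N+2}$. Therefore
\[
[u^{3N+6-h}]\,W_N(u)=2^{N+2}\,(2^{N-h}-1)\,\delta_N .
\]
This is nonnegative by Lemma~\ref{lem:tests}. If $h>N$, it follows that $\delta_N\le0$, and so $\delta_N=0$.
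\end{proof}

These lemmas combine to give the rigidity theorem.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Lemma~\ref{lem:diag} gives $\rho_1\ge1$, which is the stated inequality. If all $\rho_k>1$, the inequality is strict and (b) holds. Otherwise $d_n=ca^n$ for all $n\ge1$, with $a,c>0$, and this formula extends to $n=0$ exactly when $\rho_1=1$.

The map $X_k\mapsto a^{-k}X_k/c$ preserves $q$-SM sequences. We may therefore divide column $k$ of $T$ by $ca^k$, which affects neither property (H) nor the form of the conclusions. Then $P_n$ is monic for $n\ge1$, and also for $n=0$ when $\rho_1=1$.

Put $N_h=0$ if $\rho_1=1$, and $N_h=h$ if $\rho_1>1$. We construct series $R_h$ and $\Phi_h$, for $h\ge1$, such that
\begin{equation}\label{eq:approx}
P_n=R_h\Phi_h^n\bigl(1+O(t^{-h})\bigr)\qquad(n\ge N_h).
\end{equation}
Start with $R_1=1$ and $\Phi_1=t$. Given \eqref{eq:approx}, let $\varepsilon_n$ be the coefficient of $t^{-h}$ in its last factor. In either case, Lemma~\ref{lem:step} provides reals $\alpha,\beta$ with $\varepsilon_n=\alpha+\beta n$ for $n\ge N_{h+1}$. Then
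\[
R_{h+1}=R_h(1+\alpha t^{-h}),\qquad \Phi_{h+1}=\Phi_h(1+\beta t^{-h})
\]
satisfy \eqref{eq:approx} for $h+1$. These series converge formally to limits $R$ and $\Phi$, and \eqref{eq:approx} remains true with $R,\Phi$ in place of $R_h,\Phi_h$.

If $\rho_1=1$, then $P_n=R\Phi^n$ for every $n\ge0$. Taking $n=0$ gives $R=1$, and taking $n=1$ gives $\Phi=P_1=t+b$ with $b\ge0$. Hence $P_n=(t+b)^n$, which is \eqref{eq:binom}.

If $\rho_1>1$, take $h=n\ge1$ in \eqref{eq:approx}. This gives $P_n=R\Phi^n+O(1)$, so $T_{n,k}=[t^k]R\Phi^n$ for all $n,k\ge1$. Write $\Phi=\sum_{i\ge0}a_it^{1-i}$. Comparing coefficients of $t^{k+1}$ in $R\Phi^{n+1}=\Phi\cdot R\Phi^n$ gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each of (i) and (ii) implies property (H), and hence (iii) by Theorem~\ref{thm:rigid}. The converse is well known. Let $L=[\binom nka^kb^{n-k}]_{n,k\ge0}$. All minors of $L$ are nonnegative, because those of Pascal's triangle are. The identity $(at+b)^{i+j}=(at+b)^i(at+b)^j$ gives $\mathcal H(Z)=c\,L\,\mathcal H(X)\,L^{\mathsf T}$, and the Cauchy--Binet formula yields (i) and (ii).
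\end{proof}

\begin{rem}\label{rem:sharp}
The constant $\varphi$ cannot be increased. Let $Z_n=\varphi^{\binom n2}X_n$ and $\theta=1/\varphi$. Then $H_n(Z)$ is a positive multiple of $\det[\theta^{(i-j)^2/2}X_{n+i+j}]_{0\le i,j\le2}$. Since $1-2\theta+\theta^3=0$, this determinant equals
\[
\theta^3H_n(X)+(\theta-\theta^3)\bigl(X_{n+4}\mathcal T_{n,1}(X)+X_n\mathcal T_{n+2,1}(X)\bigr)+(\theta^3-\theta^4)X_{n+2}^3 .
\]
So this diagonal triangle has property (H).

Alternative (a) also occurs. Multiplying $X_0$ by a constant $\gamma\ge1$ preserves the $q$-SM property, since it adds $(\gamma-1)X_0$ times a smaller Hankel minor to each minor containing $X_0$. Composing this map with binomial transformations gives further examples, such as
\[
Z_n=s^nX_0+\sum_{k=0}^n\binom nkb^{n-k}X_k\qquad(0\le s\le b).
\]
\end{rem}

It remains to prove Theorem~\ref{thm:four}. The following lemma is a coefficientwise form of the criterion of Katkova and Vishnyakova \cite{KV}. Like them, we bound a determinant inductively through its expansion along the first row.

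\begin{lem}\label{lem:four}
Let $A=[a_{ij}]_{1\le i,j\le r}$ have entries in $\mathbb R_{\ge0}[q]$, and suppose that
\[
a_{ij}a_{i'j'}\ge_q4^{(i'-i)(j'-j)}a_{ij'}a_{i'j}\qquad(i<i',\ j<j').
\]
Let $A'$ be obtained by deleting the first row and column. Then
\[
a_{11}\det A'\ \ge_q\ \det A\ \ge_q\ \tfrac12a_{11}\det A'\ \ge_q\ 0 .
\]
\end{lem}

\begin{proof}
The hypothesis passes to submatrices, so we may use induction on $r$. The case $r=1$ is trivial, the empty determinant being $1$.

Let $M_j$ be the minor obtained by deleting row $1$ and column $j$, and let $D_j$ be the principal minor on the indices $j,\dots,r$. For $1\le j<r$, put $\pi_j=a_{21}a_{32}\cdots a_{j,j-1}$, with $\pi_1=1$. Applying the induction hypothesis $j$ times to each of $M_j$ and $M_{j+1}$ gives
\[
M_j\ge_q2^{-j}\pi_j\,a_{j+1,j+1}D_{j+2},
\qquad
\pi_j\,a_{j+1,j}D_{j+2}\ge_qM_{j+1}\ge_q0 .
\]
Since $a_{1j}a_{j+1,j+1}\ge_q4^ja_{1,j+1}a_{j+1,j}$, we obtain $a_{1j}M_j\ge_q2^ja_{1,j+1}M_{j+1}$. So the terms of the alternating sum $\det A=\sum_j(-1)^{j-1}a_{1j}M_j$ decrease coefficientwise, and
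\[
a_{11}M_1\ge_q\det A\ge_qa_{11}M_1-a_{12}M_2\ge_q\tfrac12a_{11}M_1\ge_q0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $X$ be strongly $q$-log-convex. Since $\binom{i+j}2=\binom i2+\binom j2+ij$, every square submatrix of the Hankel matrix of $(4^{\binom n2}X_n)_{n\ge0}$ satisfies the hypothesis of Lemma~\ref{lem:four}. This proves the first assertion.

Now let $T_{n,k}>0$ for $0\le k\le n$, and let $n<m$. Each product occurring in $Z_{n+1}Z_m$ can be written as $X_iX_j$ with $i\le j\le m$ and $i\le n+1$. If $i\le n$, this product also occurs in $Z_nZ_{m+1}$. If $i=n+1$, it is coefficientwise at most $X_nX_{j+1}$, which occurs in $Z_nZ_{m+1}$. So there are constants $C_m>0$, depending only on $T$ and $m$, such that
\[
C_mZ_nZ_{m+1}\ge_qZ_{n+1}Z_m\qquad(n<m).
\]
Choose $\gamma_n>0$ recursively so that $\gamma_{m+1}/\gamma_m\ge C_m\gamma_{n+1}/\gamma_n$ for all $n<m$. Then $(\gamma_nZ_n)_{n\ge0}$ is strongly $q$-log-convex. By the first assertion, the row factors $4^{\binom n2}\gamma_n$ have the required property.
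\end{proof}

\section{Applications}\label{sec:app}

We now apply the theorems to familiar triangles. Recall that a triangle without property (H) preserves neither the $q$-SM property nor Hankel $q$-total positivity of any order greater than two. For many of the triangles below, the row polynomials are known to form a $q$-SM sequence \cite{PSZ,WZ}, so the input $X_k=q^k$ does not reveal the failure.

\subsection{Eulerian transformation}

Let $A(n,k)$ count the permutations of $\{1,\dots,n\}$ with $k-1$ descents, and let $A(0,0)=1$. This triangle preserves strong $q$-log-convexity \cite{GLW}. Both neighboring statements are false.

\begin{cor}
The Eulerian transformation does not preserve $q$-log-convexity, and it does not have property \textup{(H)}.
\end{cor}

\begin{proof}
The coefficient of $X_4X_5$ in $Z_7Z_9-Z_8^2$ is
\[
2416\cdot156190+1191\cdot88234-2\cdot15619^2=-5464588 ,
\]
so Theorem~\ref{thm:weak} gives the first assertion. The second follows from Theorem~\ref{thm:rigid}, since the diagonal entries equal $1$ and $P_2=t+t^2\ne P_1^2$.
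\end{proof}

\begin{rem}
An explicit counterexample is the sequence $U$ of Lemma~\ref{lem:tests} with $(x,y,w)=(3,q,q^2)$. It is $q$-SM and has generating function
\[
\sum_{k\ge0}X_kt^k=\frac{1-(q+q^2)t}{1-(3+q+q^2)t+3qt^2}.
\]
Modulo $q^4$, its Eulerian transform begins
\[
1,\quad 3,\quad 12+3q^2,\quad 66+30q^2+3q^3,\quad 480+312q^2+51q^3 ,
\]
and the coefficient of $q^3$ in $H_0(Z)$ is $-27$.
\end{rem}

\subsection{$r$-Colored and $m$-Stirling Eulerian transformations}

These two triangles also preserve strong $q$-log-convexity \cite{GLW}. They are determined by $A^{(r)}(0,0)=E^{(m)}(0,0)=1$ and
\begin{align*}
A^{(r)}(n+1,k)&=(rk+1)A^{(r)}(n,k)+\bigl(r(n-k+2)-1\bigr)A^{(r)}(n,k-1),\\
E^{(m)}(n+1,k)&=kE^{(m)}(n,k)+(mn-k+2)E^{(m)}(n,k-1).
\end{align*}
The case $r=2$ is the Eulerian triangle of type $B$.

\begin{cor}
For $r,m\ge2$, neither of these transformations has property \textup{(H)}.
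\end{cor}

\begin{proof}
The diagonal $A^{(r)}(n,n)=(r-1)^n$ is geometric, so property (H) would force \eqref{eq:binom}, and hence $P_2=P_1^2$. However, $P_2-P_1^2=r^2t$.

The diagonal $E^{(m)}(n,n)=\prod_{j=0}^{n-1}((m-1)j+1)$ is not geometric for $n\ge1$, and it is at most $(mn)^n$. This excludes every possibility in Theorem~\ref{thm:rigid}.
\end{proof}

\subsection{Classical triangular transformations}

The Stirling triangles of both kinds, the Lah triangle, the Narayana triangles of types $A$ and $B$, the Morgan--Voyce triangle and the Motzkin triangle all have unit diagonal, and each satisfies $P_2\ne P_1^2$. By Theorem~\ref{thm:rigid}, none of them has property (H).

For a triangle with unit diagonal and $n\ge1$, we have
\[
c_{n-1,1}(n-1,n)=T_{n+1,n}-2T_{n,n-1}.
\]
So by Theorem~\ref{thm:weak}, such a triangle cannot preserve $q$-log-convexity if $T_{n,n-1}$ is a nonzero polynomial in $n$. This applies to all the triangles just listed, and to $\binom nkb^{n-k}$ with $b>0$. Together with Corollary~\ref{cor:main}, it gives the following.

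\begin{cor}
The identity is the only triangle with unit diagonal that preserves both $q$-log-convexity and the $q$-SM property.
\end{cor}

The Motzkin triangle illustrates the role of the partial sums in Theorem~\ref{thm:strong}. Its row polynomials
\[
P_1=1+t,\qquad P_2=2+2t+t^2,\qquad P_3=4+5t+3t^2+t^3
\]
satisfy $P_1P_3-P_2^2=t$. Nevertheless $c_{1,1}(0,2)=-1$, so the Motzkin transformation does not preserve strong $q$-log-convexity.

Finally, numerical Stieltjes moment sequences are closed under binomial convolution and termwise product; see \cite{WZ}. For $q$-SM sequences, we can say which numerical factors are admissible.

\begin{cor}
Let $(y_n)_{n\ge0}$ be a sequence of positive reals with $y_0=1$.
\begin{enumerate}
\item[(i)] The transformation $Z_n=\sum_k\binom nky_{n-k}X_k$ preserves the $q$-SM property if and only if $y_n=y_1^n$ for all $n$.
\item[(ii)] If $\log y_n=o(n^2)$, then $Z_n=y_nX_n$ preserves the $q$-SM property if and only if $(y_n)_{n\ge1}$ is geometric and $y_2\ge y_1^2$.
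\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is a case of Corollary~\ref{cor:main}. In (ii), necessity follows from Lemma~\ref{lem:diag}. For sufficiency, the map is a rescaling $X_n\mapsto ca^nX_n$ followed by multiplication of $X_0$ by $y_2/y_1^2\ge1$, so Remark~\ref{rem:sharp} applies.
\end{proof}

\begin{rem}
These statements concern arbitrary $q$-SM inputs, and particular inputs can behave much better. Zhu \cite{Zhu26} proved that if $\sum_nX_nt^n/n!=\exp(q\sum_{n\ge1}\kappa_nt^n/n!)$ and $(\kappa_{n+1})_{n\ge0}$ is a Stieltjes moment sequence, then the binomial convolution of $X$ with any numerical Stieltjes moment sequence is $q$-SM. Part (i) shows that his hypothesis on $X$ cannot be weakened to the $q$-SM property.
\end{rem}

\end{document}
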